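# Power-law bound on crystalline correlations in two-dimensional vortex liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the density correlations of the lowest-Landau-level Ginzburg-Landau model of a superconducting film without discarding any diagrams. At every temperature, correlations at nonzero wave vector decay at least as a power of the distance, uniformly in the system size. At low temperature the exponent of the bound approaches that of harmonic elasticity theory, which is $20.5/\alpha_T^2$ at the first reciprocal lattice vector. We also show that a sum rule prevents the parquet approximation from producing a crystal at any finite temperature.

---

Mean field theory places the vortices of a type II superconductor on a triangular lattice [1]. How much of this order survives thermal fluctuations in a film has long been disputed. Yeo and Moore [2,3] summed the parquet graphs of the Ginzburg-Landau (GL) model in the lowest Landau level (LLL). Their numerical solution showed growing peaks in the structure factor but no transition to a vortex lattice, in agreement with simulations on a sphere [4]. Nonparquet terms were added later [5]. Simulations on tori indicate a melting transition [6], and elasticity theory predicts that the solid has only algebraic positional order [7]. The published rigorous results on crystalline order in this model that we know of concern the ground state, where a new Fourier certificate [8] shows that the triangular lattice minimizes the Abrikosov ratio [9].

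In this Letter we treat the full thermal average. We prove that crystalline correlations decay at least algebraically at every temperature, and that at low temperature they decay at least as fast as elasticity theory predicts, to leading order in the exponent.

For point particles, the absence of crystalline order follows by slowly displacing the particles [10]. For spins, McBryan and Spencer obtained a power law by making the rotation imaginary [11]. An LLL field cannot be displaced pointwise, since it must remain holomorphic. We use instead the unitary flows generated by the projected density [12], and imitate the imaginary shift to second order, one length scale at a time.

We set the magnetic length and $k_BT$ to one and rescale the order parameter, so that the GL free energy is

$$H[\psi]=\int_{\mathbb T}\Big(a\rho+\tfrac12\rho^2\Big),\qquad \rho=|\psi|^2,\qquad a=\frac{\alpha_T}{\sqrt{2\pi}} .\tag{1}$$

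Here $\alpha_T$ is the reduced temperature of Ref. [2], and we write $a_-=\max(-a,0)$. The film $\mathbb T$ is a rectangular torus of area $2\pi N$, with sides at least 10 and aspect ratio at most 2. The fields $\psi=\phi(z)e^{-|z|^2/4}$, with $z=x_1+ix_2$, $\phi$ entire and magnetic periodic boundary conditions, form a space $\mathcal H\cong\mathbb C^N$. Brackets denote the average with weight $e^{-H}$.

The projection $P$ onto $\mathcal H$ is integration over the plane against

$$P(x,x')=\frac1{2\pi}e^{z\bar z'/2-|z|^2/4-|z'|^2/4},\qquad |P(x,x')|=\frac1{2\pi}e^{-|x-x'|^2/4}.$$

For real periodic $f$, the operator $T_f\psi=P(f\psi)$ is Hermitian on $\mathcal H$. We write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$.

Crystalline order is measured by the filtered density

$$A(y)=\int_{\mathbb R^2}W(x-y)\rho(x)\,d^2x,\qquad W(x)=\int\widehat W(k)e^{-ik\cdot x}d^2k .\tag{2}$$

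We take $\widehat W$ smooth and compactly supported in an open half-plane at distance $K>0$ from the origin. We choose the axes so that this half-plane is $k_1>K$.

**Theorem.** *If $y,y'\in\mathbb T$ are a distance $R$ apart, then*

$$\big|\langle A(y)\overline{A(y')}\rangle\big|\le C(1+R)^{-\eta}\qquad\text{for all }0<\eta<1\text{ with }\eta\le\frac{K^2}{4\pi c},\tag{3}$$

*where $C$ is independent of the torus and of $y,y'$. The following values of $c$ are allowed.*

*(a) At every temperature, $c=C_0(1+a_-^2)$, with $C_0$ an absolute constant.*

*(b) For any $\gamma>\gamma_\triangle$, $c=\gamma\alpha_T^2$, once $\alpha_T$ is below a negative threshold that depends only on $\gamma$.*

The constant in (b) is a sum over the reciprocal lattice vectors (RLVs) of the triangular lattice, including $G=0$:

$$\gamma_\triangle=\frac{1}{32\pi\beta_\triangle^2}\sum_G(|G|^4-4)e^{-|G|^2/2}\simeq0.0282,\qquad \beta_\triangle=\sum_Ge^{-|G|^2/2}\simeq1.1596 .\tag{4}$$

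Part (a) is self-contained. Part (b) uses the ground-state inequality (21), quoted from Refs. [8,9].

We first control the local size of the field. Let $\chi$ be periodic, with $0<\chi\le1-\epsilon$ and $|\nabla\ln\chi|\le\nu\le1$, where $0<\epsilon\le\frac12$. Fix $\psi_0\in\mathcal H$, with $\psi_0=0$ if $a\ge0$, and put $\mathcal E(\psi)=\frac12|\psi|^4-a_-|\psi|^2$. Then, with absolute constants,

$$\Big\langle\exp\int\chi Y\Big\rangle\le\exp\Big(C\ln\frac1\epsilon\int\chi\Big),\tag{5}$$

where

$$Y=\mathcal E(\psi)-\mathcal E(\psi_0)-a_-(1-\chi)|\psi-\psi_0|^2-C\nu\big(|\psi|^4+|\psi_0|^4+a_-^2\big).$$

To prove this, put $h=\psi-\psi_0$ and $\psi'=\psi-T_\chi h$. A change of variables gives $\langle e^{H[\psi]-H[\psi']}\rangle=\det(1-T_\chi)^{-2}$. The eigenvalues of $T_\chi$ lie in $[0,1-\epsilon]$ and its trace is at most $C\int\chi$. The inverse squared determinant is therefore bounded by the right side of (5).

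Next, $H[\psi]-H[\psi']\ge\int[\mathcal E(\psi)-\mathcal E(\psi')]$. This is an equality for $a<0$, and follows from $\|\psi'\|_2\le\|\psi\|_2$ for $a\geq0$. Convexity of $|\psi|^4$ gives

$$\mathcal E(\psi-\chi h)\le(1-\chi)\mathcal E(\psi)+\chi\mathcal E(\psi_0)+a_-\chi(1-\chi)|h|^2 .$$

Since $Ph=h$, the field $\psi'$ differs from $\psi-\chi h$ by at most $C\nu\chi h^*$, where $h^*$ is the convolution of $|h|$ with $e^{-|x|^2/8}$. Also $\int\chi (h^*)^4\le C\int\chi|h|^4$. By Young's inequality, this difference changes $\int\mathcal E$ by at most $C\nu\int\chi(|\psi|^4+|\psi_0|^4+a_-^2)$. Hence $H[\psi]-H[\psi']\ge\int\chi Y$, which proves (5).

Now let $D\subset\mathbb T$ be a disc of radius at least one. Take $\psi_0=0$ and $\chi=\frac12e^{-\nu\,\mathrm{dist}(x,D)}$, with $\nu$ a small absolute constant. Then $Y\ge\frac14\rho^2-Ca_-^2$, and (5) becomes

$$\Big\langle\exp\Big(\frac18\int_D\rho^2\Big)\Big\rangle\le e^{C(1+a_-^2)|D|}.\tag{6}$$

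By Cauchy's estimates and a magnetic translation, each covariant derivative of $\psi$ at $x$ is bounded by a constant times the $L^4$ norm of $\psi$ on the unit disc about $x$. In particular,

$$|\partial^p\bar\partial^{\,q}\rho(x)|^2\le C_{pq}\int_{|x'-x|<1}\rho^2 .\tag{7}$$

All these derivatives thus have moments of every order, uniformly in $x$ and $\mathbb T$.

Below, a random quantity is called $O(b)$ if each of its $L^p$ norms, $p<\infty$, is at most $C_pb$. These constants may depend on $\alpha_T$, on $W$ and on the profile (8). They do not depend on the torus, on positions or on the scale $r$.

We next construct the deformations. Let $g$ be smooth, with $g(t)=1$ for $t\le0$ and $g(t)=0$ for $t\ge\Lambda$. Define

$$f_0(x)=x_2\,g(\ln|x|),\qquad I=16\int|\bar\partial^2f_0|^2=\int(\nabla^2f_0)^2=\pi\int\big(g''^2+4g'^2\big)dt .\tag{8}$$

Put $M=2e^\Lambda$. Taking $\Lambda$ large and $g$ nearly linear makes $I\ln M$ as close to $4\pi$ as we wish. For $r\ge1$ with $re^\Lambda\le R/8$, let

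$$f(x)=rf_0\big((x-y)/r\big)-rf_0\big((x-y')/r\big),$$

extended periodically, and set

$$u=(\partial_2f,-\partial_1f),\qquad\kappa=\bar\partial^2f,\qquad\omega=\partial\bar\partial f .$$

The displacement $u$ is divergence free. It equals $(1,0)$ within distance $r$ of $y$, and $(-1,0)$ within distance $r$ of $y'$. Moreover $|\nabla^nf|\le C_nr^{1-n}$.

Let $L$ denote differentiation along the flow $\psi\mapsto e^{itT_f}\psi$. The flow preserves volume in $\mathcal H$, so

$$\langle L\Phi\rangle=\langle\Phi\,LH\rangle\tag{9}$$

for locally Lipschitz $\Phi$ that, together with its gradient, grows at most polynomially. Inserting the kernel of $P$ gives the exact formula

$$L\rho(x)=-2\,\mathrm{Im}\int\frac{d^2w}{2\pi}\,e^{-|w|^2/2}f(x+w)\sum_{n\ge0}\frac{w^n}{n!}\partial^n\rho(x).\tag{10}$$

The Gaussian times the sum has modulus $e^{-|w|^2/4}|\psi(x)\psi(x+w)|$. This product and its $x$-derivatives are $O(e^{-|w|^2/8})$. Expanding $f$ to second order in $w$, we find

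$$L\rho=-u\cdot\nabla\rho+2i\big(\kappa\partial^2-\bar\kappa\bar\partial^2\big)\rho+O\big(r^{-2}e^{-d^2/16}\big),\tag{11}$$

where $d$ is the distance from $x$ to the support of the second derivatives of $f$. Equation (11) may be differentiated in $x$ with the same error bound.

Three quartic densities will appear:

$$q_0=|\partial^2\rho|^2-\tfrac14\rho^2,\qquad q_2=\rho\,\partial^2\rho-(\partial\rho)^2,\qquad q_4=(\partial^2\rho)^2 .$$

The flow conserves $\int\rho$, so $LH=-2\,\mathrm{Im}\int\bar\psi^2\,(P\psi)(T_f\psi)$. Write out both kernels, call their arguments $x\pm w$, and do the Gaussian integral over their common point. This gives

$$LH=-2\,\mathrm{Im}\int_{\mathbb T}d^2x\int\frac{d^2w}{\pi}\,e^{-|w|^2-|z|^2}f(x+w)\,\overline{\phi(z)}^{\,2}\phi(z+w)\phi(z-w).$$

The factor multiplying $f$ is even in $w$ and is $O(e^{-|w|^2/2})$. Odd orders in the expansion of $f$ therefore drop out. The fourth-order remainder is $O(r^{-3})$ over an area of order $r^2$. The terms containing $f(x)$ and $\omega$ are real, and $\bar\phi^2(\phi\phi''-\phi'^2)e^{-|z|^2}=q_2$. Hence

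$$LH=X+O(1/r),\qquad X=-2\,\mathrm{Im}\int\kappa q_2 .\tag{12}$$

To differentiate once more, write $\mathcal D=2i(\kappa\partial^2-\bar\kappa\bar\partial^2)$. We use (11), the commutator $[\partial,u\cdot\nabla]=-2i(\omega\partial-\bar\kappa\bar\partial)$, and the LLL identity $\rho\,\partial\bar\partial\rho-|\partial\rho|^2=-\frac12\rho^2$. They give

$$Lq_2=-u\cdot\nabla q_2+4i\omega q_2+2i\bar\kappa\rho^2+\big[\mathcal D\rho\,\partial^2\rho+\rho\,\mathcal D\partial^2\rho-2\,\partial\rho\,\mathcal D\partial\rho\big]+O(r^{-2}).$$

Multiply by $\kappa$ and integrate by parts. The bracket becomes $4\,\partial^2\rho\,\mathcal D\rho$, since its terms with a derivative on $\kappa$ or $\bar\kappa$ contribute $O(1/r)$. We obtain $LX=B+O(1/r)$, where

$$B=\int\Big\{16|\kappa|^2q_0-16\,\mathrm{Re}(\kappa^2q_4)-2\,\mathrm{Im}\big[(u\cdot\nabla\kappa+4i\omega\kappa)q_2\big]\Big\}.\tag{13}$$

This is the stiffness of the configuration against the deformation. It consists of two equal-form halves, centred on $y$ and $y'$. In each half the coefficients are $r^{-2}$ times fixed smooth functions of position divided by $r$. Thus $B=O(1)$. Since $Lq_j=-u\cdot\nabla q_j+O(1/r)$, one more integration by parts gives $LB=O(1/r)$.

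We now show that (3) follows from a bound on $B$. Suppose that there are constants $\sigma>0$ and $r_*\ge1$, independent of the torus and of $y,y'$, such that

$$\mathrm{Prob}(B>\sigma^2)\le2e^{-r^2}\qquad\text{for all admissible }r\ge r_* .\tag{14}$$

We claim that (3) then holds with

$$c=\sigma^2\ln M/8\pi .\tag{15}$$

Put $\widetilde B=\min(B,\sigma^2)$. By (14), Hölder's inequality and the preceding estimates,

$$X-LH,\qquad\widetilde B-LX,\qquad L\widetilde B\qquad\text{are all }O(1/r).\tag{16}$$

For $t\ge0$, define $W_t$ and $A_t$ by replacing $\widehat W$ with $e^{-tk_1}\widehat W$ in (2). The support of $\widehat W$ is compact and lies in $k_1>K$. Hence $|W_t(x)|\le Ce^{-Kt}(1+|x|)^{-4}$, uniformly in $t$. Also $\partial_1W_t=i\partial_tW_t$.

By (11), $L\rho$ equals $-\partial_1\rho$ within $r/2$ of $y$ and $+\partial_1\rho$ within $r/2$ of $y'$, up to $O(e^{-r^2/64})$. Elsewhere it is $O(1)$. The product $\mathcal O_t=A_t(y)\overline{A_t(y')}$ therefore satisfies

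$$\mathcal O_t=O(e^{-2Kt}),\qquad L\mathcal O_t=i\partial_t\mathcal O_t+O(e^{-2Kt}/r).\tag{17}$$

We apply the deformations from the largest scale inwards. Let $r_j=RM^{-j}/4$ for $j=1,\dots,n$, where $n$ is the last index with $r_n\ge r_*$. If there is no such index, (3) follows from the moment bounds. Attach the index $j$ to all objects at scale $r_j$, and define

$$t_0=\frac{2K}{\sigma^2},\qquad E_j(t)=\exp\Big(itX_j+\tfrac12t^2\widetilde B_j\Big),\qquad\Phi_j=\prod_{l<j}E_l(t_0),$$

$$\mathcal W_j(t)=\mathcal O_{(j-1)t_0+t}\,\Phi_j\,E_j(t),\qquad0\le t\le t_0 .$$

Then $\mathcal W_1(0)=A(y)\overline{A(y')}$ and $\mathcal W_j(t_0)=\mathcal W_{j+1}(0)$.

We have $|E_j(t)|\le e^{t^2\sigma^2/2}$. The exponent $-2Kt+t^2\sigma^2/2$ is nonpositive on $[0,t_0]$. At $t_0$ it equals $-2K^2/\sigma^2$, which is at most $-\eta\ln M$ by (15). Consequently

$$\mathcal W_j(t)=O(M^{-\eta(j-1)}),\qquad\mathcal W_n(t_0)=O(M^{-\eta n}).$$

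Differentiate $\langle\mathcal W_j\rangle$ in $t$, replace $\partial_t\mathcal O$ by $-iL_j\mathcal O$ using (17), and apply (9) to $\mathcal W_j$. The result is

$$\frac{d\langle\mathcal W_j\rangle}{dt}=\Big\langle\mathcal W_j\Big[i(X_j-L_jH)+t(\widetilde B_j-L_jX_j)+\frac{it^2}2L_j\widetilde B_j+i\frac{L_j\Phi_j}{\Phi_j}\Big]\Big\rangle+O\Big(\frac{M^{-\eta(j-1)}}{r_j}\Big).\tag{18}$$

The first three terms in the bracket are $O(1/r_j)$ by (16). For the last term, note that when $l<j$ the supports of $\kappa_l$ and $f_j$ are at least $r_l/2$ apart. Equation (11) then makes $L_jX_l$ and $L_j\widetilde B_l$ of order $1/r_l$ or smaller. Their sum over $l<j$ is $O(1/r_j)$. Integrating (18) and summing over $j$ gives

$$\big|\langle A(y)\overline{A(y')}\rangle\big|\le CM^{-\eta n}+C\sum_{j=1}^n\Big(\frac{r_j}R\Big)^{\eta}\frac1{r_j}\le C'R^{-\eta},$$

because $\eta<1$ and $r_*\le r_n<Mr_*$. This proves the claim.

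It remains to establish (14). Let $D$ be the disc of radius $2re^\Lambda$ about $y$, and let $B^y$ be the corresponding half of $B$. The other half is treated in the same way.

For part (a), fix $\Lambda=1$ and any profile $g$. By (7), $|B^y|\le C|D|^{-1}\int_D\rho^2$. By (6), this exceeds a suitable absolute multiple of $1+a_-^2$ with probability at most $e^{-|D|}$. This gives (14) with $\sigma^2=C(1+a_-^2)$, and proves (a).

For part (b) we must evaluate $B^y$ at low temperature. Let $a<0$ and put

$$v=\psi/\sqrt{|a|},\qquad\mathcal E_1(v)=\tfrac12|v|^4-|v|^2,\qquad\mathcal E_\triangle=-1/2\beta_\triangle .$$

We shall use $\mathcal E_1\ge-\frac12$ and $|v|^4\le4\mathcal E_1+4$. We first show that, for each $0<\delta<1$, the excess energy obeys

$$Z:=\int_D\big(\mathcal E_1(v)-\mathcal E_\triangle\big)\le\delta|D|\tag{19}$$

with probability at least $1-e^{-|D|}$, once $|a|$ and $|D|$ are large enough in terms of $\delta$.

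Let $v_\triangle$ be Abrikosov's planar solution, whose mean energy is $\mathcal E_\triangle$. Restrict it to $D$, extend the restriction with the boundary conditions of $\mathbb T$, and project. The resulting $v_0\in\mathcal H$ is bounded by an absolute constant. The Gaussian decay of $P$ gives $|\int_D(\mathcal E_1(v_0)-\mathcal E_\triangle)|\le C|D|^{1/2}$.

Let $D$ have radius $r_D\ge\epsilon^{-2}$, with $\epsilon$ small. In (5) take

$$\psi_0=\sqrt{|a|}\,v_0,\qquad\chi=(1-\epsilon)e^{-\nu\,\mathrm{dist}(x,D)},\qquad\nu=\frac1{\epsilon r_D}\le\epsilon .$$

Outside $D$ we have $Y\ge-Ca^2$, and the integral of $\chi$ there is at most $C\epsilon|D|$. Inside $D$ we have $Y\ge a^2[\mathcal E_1(v)-\mathcal E_1(v_0)-C\epsilon(1+|v|^4)]$. So when $Z>0$,

$$\int\chi Y\ge a^2\big[(1-C\epsilon)Z-C\epsilon|D|\big].$$

If $\epsilon$ is a small multiple of $\delta$, failure of (19) makes this at least $a^2\delta|D|/2$. By (5), failure has probability at most $\exp\{[C\ln(1/\epsilon)-a^2\delta/2]|D|\}$. For large $|a|$ this is below $e^{-|D|}$.

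We must now show that (19) fixes the averages of the $q_j$. Consider first a nonzero periodic LLL field $v$ on any torus. Let $\rho_k$ be the Fourier coefficients of $|v|^2$, regard $k$ as a complex number, and define

$$\mu=\sum_k\Big|\frac{\rho_k}{\rho_0}\Big|^2e^{|k|^2/2}\,\delta_k,\qquad m(k)=\frac{\sqrt3\,|k|^2}{4\pi}.$$

The Abrikosov ratio is $\beta_A=\int e^{-|k|^2/2}d\mu$. We quote two facts. The first is that $\mu$ is self-dual (Ref. [9], Sec. 2.2 and Props. 4.4 and 4.5): for Schwartz functions $F$,

$$\int F\,d\mu=\int\widehat F(ik)\,d\mu(k),\qquad\widehat F(k)=\int\frac{d^2p}{2\pi}F(p)e^{-ik\cdot p}.\tag{20}$$

The second is that, for an absolute constant $a_0>0$,

$$\beta_A-\beta_\triangle\ge a_0\int_{k\ne0}e^{-17\pi m/50}\,\mathrm{dist}\big(m,\{1,2,3,\dots\}\big)^2\,d\mu .\tag{21}$$

This follows from Theorem 4.1 of Ref. [9] and its certificate (G). Proposition 4.3 there derives (G) from the estimates of Ref. [8].

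Write a bar for the mean over the torus, and put $q_0^\triangle=2\pi\gamma_\triangle$ and $q_2^\triangle=q_4^\triangle=0$. By (21), $\overline{\mathcal E_1}=\frac12\beta_A\rho_0^2-\rho_0\ge\mathcal E_\triangle$. We claim that for each $\epsilon>0$ there is a constant $C_\epsilon$, independent of the torus, such that

$$\big|\overline{q_j(v)}-q_j^\triangle\big|\le\epsilon+C_\epsilon\big(\overline{\mathcal E_1(v)}-\mathcal E_\triangle\big).\tag{22}$$

By (7), $|\overline{q_j}|\le C(1+\overline{\mathcal E_1}-\mathcal E_\triangle)$. It therefore suffices to prove $\overline{q_j}\to q_j^\triangle$ along any sequence with $\overline{\mathcal E_1}\to\mathcal E_\triangle$. Along such a sequence $\beta_A\to\beta_\triangle$ and $\rho_0\to1/\beta_\triangle$. Parseval's formula gives

$$(\overline{q_0},\overline{q_2},\overline{q_4})=\rho_0^2\int\Big(\frac{|k|^4-4}{16},\,-\frac{\bar k^2}2,\,\frac{\bar k^4}{16}\Big)e^{-|k|^2/2}d\mu .\tag{23}$$

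Applying (20) to a wide Gaussian shows that $\mu(|k|\le Q)\le CQ^2$ for $Q\ge1$. Every subsequence thus has a further subsequence converging on Schwartz functions to a self-dual measure. By (21), this limit has unit mass at the origin and is otherwise carried by the circles on which $m$ is a positive integer.

For the limiting measure, define on the upper half-plane

$$\Theta_p(\tau)=\int\bar k^{\,p}e^{2\pi i\tau m(k)}d\mu,\qquad p=0,2,4 .$$

From $\Theta_0$ subtract the same function for the triangular measure $\sum_G\delta_G$, which also satisfies (20). The three resulting functions have period one and are $O(e^{-2\pi\,\mathrm{Im}\,\tau})$ at infinity. By (20), their moduli acquire the factor $|\sqrt3\tau|^{p+1}$ under $\tau\mapsto-1/3\tau$.

A classical argument of Hecke's type [13] shows that they vanish. The product

$$\mathcal P(\tau)=e^{2\pi i\tau}\prod_{n\ge1}(1-e^{2\pi in\tau})^6(1-e^{6\pi in\tau})^6$$

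has no zeros. By Dedekind's transformation formula, its modulus acquires the factor $|\sqrt3\tau|^6$. Thus $|\Theta_p^6/\mathcal P^{p+1}|$ is invariant under $\tau\mapsto\tau+1$ and $\tau\mapsto-1/3\tau$. It tends to zero as $\mathrm{Im}\,\tau\to\infty$, because $p+1<6$.

Every orbit of these maps meets the region $|\mathrm{Re}\,\tau|\le\frac12$, $|\tau|\ge1/\sqrt3$, which stays away from the real axis. The modulus therefore attains its maximum, and the maximum principle forces it to be zero. Hence the radial integral in (23) has its triangular value and the other two integrals vanish. With (4), this proves (22).

To pass from tori to the disc, assume (19), so that $\int_D|v|^4\le C|D|$. Tile the plane by squares $S$ of side $\ell$, with $\ell^2\in2\pi\mathbb N$. Keep the squares that lie inside $D$ at distance more than 2 from its boundary. Let $d(x)$ now denote the distance to the edges of the tiling. By averaging over the position of the tiling, we can arrange that

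$$b:=\int_De^{-d^2/8}|v|^4\le C|D|/\ell .$$

Let $v_S$ be the projection of the magnetically periodic extension of $v|_S$. For $x\in S$, the region $|x'-x|<d(x)$ contributes exactly $(1-e^{-d(x)^2/2})v(x)$ to this projection, by the mean value property. In the remaining region $d(x')\le2|x-x'|$. Young's inequality then gives $\sum_S\int_S|v_S-v|^4\le Cb$.

Where $d>1$, compare the densities of $v$ and $v_S$ by Cauchy's estimates and Hölder's inequality. Where $d\le1$, bound them separately by (7). Replacing $v$ by $v_S$ then changes the integrals of $q_j$ and $\mathcal E_1$ over the squares by at most $C\ell^{-1/4}|D|$ in total absolute value. The uncovered rim has area at most $C\ell|D|^{1/2}$, and $\mathcal E_1\geq-\frac12$ there. Summing (22) over the squares, we obtain

$$\frac1{|D|}\sum_S\Big|\int_S\big(q_j(v)-q_j^\triangle\big)\Big|\le\epsilon+C(1+C_\epsilon)\big(\delta+\ell^{-1/4}+\ell|D|^{-1/2}\big).$$

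The right side can be made arbitrarily small by choosing first $\epsilon$, then $\delta$ and $\ell$, and then $r$ large. The coefficients in (13) are supported well inside $D$, and vary by at most $C\ell r^{-3}$ on each square.

It follows that, for any $\epsilon'>0$, the event (19) with $\delta$ small and $r$ large implies $B^y\le a^2(q_0^\triangle I+\epsilon')$. So (14) holds with $\sigma^2=2a^2(q_0^\triangle I+\epsilon')$ for all sufficiently negative $a$. Equation (15) then reads

$$c=\Big(\gamma_\triangle+\frac{\epsilon'}{2\pi I}\Big)\frac{I\ln M}{4\pi}\,\alpha_T^2 .$$

Choosing $I\ln M$ close to $4\pi$, and then $\epsilon'$ small, proves (b).

The theorem limits the growth of the peaks in the structure factor. In the normalization of Ref. [2], $\Delta(k)=Ne^{|k|^2/2}\langle|\rho_k|^2\rangle/\langle\rho_0\rangle^2$ for $k\neq0$, where $\rho_k$ now refers to $\psi$. The equipartition identity $\langle\int(a\rho+\rho^2)\rangle=N$ and the moment bounds keep $\langle\rho_0\rangle$ away from zero. Take a filter concentrated near a wave vector $Q\ne0$ and integrate (3) over $y$ and $y'$. For $k$ near $Q$ this gives

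$$\Delta(k)\le CN^{1-\eta/2}\qquad\text{for every }0<\eta<\min\{1,|Q|^2/4\pi c\}.\tag{24}$$

The low-temperature exponent can be compared with elasticity theory. For an incompressible lattice with shear modulus $c_{66}$, the harmonic prediction is $\eta_G=|G|^2/4\pi c_{66}$ [7]. The mean field modulus of the LLL lattice is $c_{66}\simeq0.238\rho_0^2$ [14], which is $\gamma_\triangle\alpha_T^2$. Our bound therefore has the harmonic exponent to leading order, at every RLV. At the first RLV, $|G|^2=4\pi/\sqrt3$, and the exponent tends to

$$\eta=\frac1{\sqrt3\,\gamma_\triangle\alpha_T^2}\simeq\frac{20.5}{\alpha_T^2}.$$

If harmonic theory is correct at low temperature, the constant in (b) cannot be improved.

Finally, we return to the parquet approximation. Let $\lambda$ be the expansion parameter called $x$ in Ref. [2], and let $f_B=e^{-|k|^2/2}$. Equation (3.11) of Ref. [3], whose parameter is $2\lambda$, expresses the parquet equations as

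$$\frac{1-\Delta}{\Delta}=2\lambda\,(f_B+f_B\circ\Delta)-\frac{(1-\Delta)^2}{\Delta}\circ\Delta,$$

where $(F_1\circ F_2)(k)=\int\frac{d^2p}{2\pi}F_1(k-p)F_2(p)\cos(k\times p)$. Consider any positive, even, continuous solution for which these integrals converge. Setting $k=0$ and using $\beta_A=1+\int\frac{d^2k}{2\pi}f_B\Delta$ gives the sum rule

$$\|\Delta-1\|^2:=\int\frac{d^2k}{2\pi}(\Delta-1)^2=2\lambda\beta_A+1-\frac1{\Delta(0)} .\tag{25}$$

The Cauchy-Schwarz inequality gives $\beta_A\le2+\|\Delta-1\|/\sqrt2$. Hence $\|\Delta-1\|\le\sqrt2\lambda+\sqrt{4\lambda+1}$. The Dyson equation of Ref. [2] is $\alpha_T=(1-2\lambda\beta_A)/\sqrt{2\lambda}$ with $\beta_A\ge1$, so $\lambda$ is bounded whenever $\alpha_T$ is bounded below.

No limit of parquet solutions at finite temperature can therefore contain a Bragg peak or ring. This confirms the numerical finding of Ref. [2] for all such solutions. The same bound excludes the orientationally averaged peak $\big||k|-|G|\big|^{\eta-1}$ of an algebraically ordered solid with $\eta\le\frac12$. Melting theory requires $\eta\le\frac13$ at the first RLV [7]. The parquet approximation would thus miss such a solid even if the model had one.

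In summary, crystalline correlations in the full two-dimensional LLL model decay at least algebraically at every temperature. At low temperature the exponent of the bound is asymptotically the one fixed by the Abrikosov shear modulus. We have not proved a lower bound on the correlations. Whether the model passes into an algebraically ordered phase remains open, and the sum rule (25) shows that the parquet approximation cannot exhibit the solid predicted by melting theory.

---

[1] A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).

[2] J. Yeo and M. A. Moore, arXiv:cond-mat/9505119.

[3] J. Yeo and M. A. Moore, arXiv:cond-mat/9603096.

[4] J. A. O'Neill and M. A. Moore, Phys. Rev. B **48**, 374 (1993).

[5] J. Yeo *et al.*, *An improved nonperturbative method for studying two-dimensional vortex liquids*, arXiv:cond-mat/0607590.

[6] Y. Kato and N. Nagaosa, Phys. Rev. B **48**, 7383 (1993); J. Hu and A. H. MacDonald, Phys. Rev. Lett. **71**, 432 (1993); J. Iaconis, R. G. Melko and A. A. Burkov, arXiv:1009.0263.

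[7] B. Jancovici, Phys. Rev. Lett. **19**, 20 (1967); D. R. Nelson and B. I. Halperin, Phys. Rev. B **19**, 2457 (1979).

[8] OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (2026), github.com/openai/math.

[9] Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459. The bound $\beta_A\ge\beta_\triangle$ was also obtained by Di Fratta and Slastikov, as cited there.

[10] N. D. Mermin, Phys. Rev. **176**, 250 (1968); J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **81**, 277 (1981); T. Richthammer, Commun. Math. Phys. **274**, 81 (2007).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[13] E. Hecke, Math. Ann. **112**, 664 (1936). The use of such vanishing to eliminate low angular harmonics is familiar from Venkov's work on lattices and spherical designs.

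[14] M. Cozzini, S. Stringari and C. Tozzo, arXiv:cond-mat/0509559; M. P. Kwasigroch and N. R. Cooper, arXiv:1211.0245. Their modulus $C_2$ is $c_{66}/2$.
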